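# A SHORT PROOF OF THE LIKELIHOOD RATIO LIMIT THEOREM FOR MONOTONE RESPONSE MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a monotone response model, the likelihood ratio statistic for the value of the monotone function at a point has a limit distribution free of nuisance parameters. We give a short proof of this theorem of Banerjee, and of the accompanying joint limit theorem for the unconstrained and constrained maximum likelihood estimates (MLEs). The statistic is written exactly as the integral of a difference between two random walk minima. The minima are handled by the classical invariance principle and one maximal inequality. No preliminary rate of convergence or empirical process theory is needed, and the consistency assumption made in the original treatment is dropped.

**1. Introduction.** Monotonicity is often the only thing known in advance about how a response depends on a covariate. It is enough for maximum likelihood estimation, but the resulting asymptotics are nonstandard. Since the work of Prakasa Rao [11], it has been known that such estimates typically converge at rate $n^{1/3}$, with a limit whose scale involves the derivative of the unknown function. Banerjee and Wellner [2] discovered, for current status data, that the likelihood ratio statistic avoids this nuisance parameter. Its null limit is a fixed functional $\mathbb D$ of Brownian motion with parabolic drift.

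Banerjee [1] extended this result to *monotone response models*. Here $\{p(x,\theta):\theta\in\Theta\}$ is a family of densities with respect to a measure $\mu$, indexed by an open interval $\Theta$. The observations $(X_i,Z_i)$, $1\le i\le n$, are i.i.d. The covariate $Z_i$ has Lebesgue density $p_Z$ on an interval, and given $Z_i=z$ the response $X_i$ has density $p(\cdot,\psi(z))$, where $\psi$ is an unknown nondecreasing function. Gaussian, binary and Poisson regression are the standard examples. The hypothesis to be tested is $H_0:\psi(z_0)=\theta_0$.

The proof in [1] represents each MLE as the slope of the convex minorant of a diagram that depends on that MLE. Consistency is assumed. One then needs a local $n^{-1/3}$ bound for both estimates, a bound on the interval where they differ, an approximation of the diagrams, and a continuous mapping argument for slopes. Finally, the statistic is expanded block by block and the remainders are controlled by empirical process methods. Groeneboom and Jongbloed [7] gave another proof for current status data, and also treated monotone densities. They use cumulative sum diagrams modified by a Lagrange multiplier, together with rate bounds for the multiplier and for the jump points of the MLE.

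Our starting point is an identity. With $\dot l$ the score of the parametric family, put

$$\Psi_n(\theta)=\min_{z\ge z_0}\sum_{z_0<Z_i\le z}\dot l(X_i,\theta)+\max_{z\le z_0}\sum_{z<Z_i\le z_0}\dot l(X_i,\theta).$$

This function is nonincreasing and changes sign at the MLE $\hat\psi_n(z_0)$. The likelihood ratio $\lambda_n$ satisfies

$$\log\lambda_n=\int_{\theta_0}^{\hat\psi_n(z_0)}\Psi_n(\theta)\,d\theta. \tag{1.1}$$

It therefore suffices to study $\Psi_n$ at finitely many *nonrandom* values of $\theta$, where it involves only sums of independent variables. Near $z_0$ these sums obey the invariance principle. Away from $z_0$, concavity of the log-likelihood turns them into exponential supermartingales, and one application of Ville's inequality [13] on each side disposes of the entire tail.

Several ingredients are borrowed. Passing from a monotone estimate to the location of a minimum is the switch relation of Groeneboom [6]. The optimality of each level set of an isotonic fit, and the representation of a loss as an integral over levels, are developed by Jordan, Mühlemann and Ziegel [9], building on Ehm, Gneiting, Jordan and Krüger [5]. Our Lemma 2.1 adapts this principle to the constrained fit. Martingale maximal inequalities are a familiar way to localize such minima (see, e.g., Durot [4]), and the use of concavity in place of uniform estimates is in the spirit of Hjort and Pollard [8]. What is new, to our knowledge, is the derivation of the limit law from (1.1), and the localization through Lemma 2.3.

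Section 2 states and proves the two limit theorems. Section 3 records some consequences of the argument, and Section 4 comments on its scope. Three lemmas are proved in the Appendix. No result from the literature on isotonic estimation is assumed.

**2. Assumptions, level sets of the estimators and main results.** Let $z_0$ be an interior point of the covariate interval, and suppose that $H_0$ holds. We require that (a) $p_Z$ is positive and continuous near $z_0$, and (b) $\psi$ is continuously differentiable near $z_0$, with $\psi'(z_0)>0$.

Write $l=\log p$, and let $\dot l,\ddot l,l'''$ be its derivatives in $\theta$. Let $\hat\psi_n$ maximize $\sum_i l(X_i,f(Z_i))$ over nondecreasing $\Theta$-valued functions $f$, and let $\hat\psi_n^0$ do so subject to $f(z_0)=\theta_0$. Any measurable choice of maximizers is allowed, in particular the step functions of [1]. Then

$$\log\lambda_n=\sum_{i=1}^n\bigl[l(X_i,\hat\psi_n(Z_i))-l(X_i,\hat\psi_n^0(Z_i))\bigr].$$

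*Conditions on the model.* We keep the labels of [1].

- (A.0) Both MLEs exist with probability tending to one.
- (A.1) The densities $p(\cdot,\theta)$ have a common positivity set $\mathcal X$.
- (A.2) For $x\in\mathcal X$, the function $l(x,\cdot)$ is concave and three times differentiable.
- (A.3) $E_\theta\dot l(X,\theta)=0$ and $I(\theta):=E_\theta\dot l(X,\theta)^2=-E_\theta\ddot l(X,\theta)$.
- (A.4) $I$ is continuous at $\theta_0$, and $0<I(\theta_0)<\infty$.
- (A.5) For some neighborhood $\mathcal N$ of $\theta_0$ and some function $B$, we have $|l'''(x,\theta)|\le B(x)$ for $\theta\in\mathcal N$, and $\sup_{\theta\in\mathcal N}E_\theta B(X)<\infty$.
- (A.7) For $q=\dot l$ and for $q=\ddot l$, $\ \sup_{\theta\in\mathcal N}E_\theta[q(X,\theta)^2\,1(|q(X,\theta)|>L)]\to0$ as $L\to\infty$.

Each condition follows from its namesake in [1], where positivity of $I(\theta_0)$ is implicit in the constant $a$ below. Condition (A.6) of [1] will not be needed.

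Let $W$ be standard two-sided Brownian motion, and set $V_{a,b}(t)=aW(t)+bt^2$. Denote by $g_{a,b}$ the left slope of the greatest convex minorant (GCM) of $V_{a,b}$. Let $\gamma_-$ and $\gamma_+$ be the left slopes of the GCMs of its restrictions to $(-\infty,0]$ and $[0,\infty)$. Define $g^0_{a,b}$ to be $\gamma_-\wedge0$ on $(-\infty,0]$ and $\gamma_+\vee0$ on $(0,\infty)$. We drop the subscripts when $a=b=1$, and put

$$\mathbb D=\int\bigl(g(t)^2-g^0(t)^2\bigr)\,dt.$$

Finally, $\mathcal L$ is the space of locally square integrable functions on $\mathbb R$, with the metric $\rho(f_1,f_2)=\sum_{K\ge1}2^{-K}(1\wedge\|f_1-f_2\|_{L^2[-K,K]})$.

The following are Theorems 2.1 and 2.2 of [1].

**THEOREM 2.1.** *Let $a=(I(\theta_0)p_Z(z_0))^{-1/2}$ and $b=\psi'(z_0)/2$, and define*

$$U_n(h)=n^{1/3}\bigl(\hat\psi_n(z_0+hn^{-1/3})-\theta_0\bigr),\qquad U_n^0(h)=n^{1/3}\bigl(\hat\psi_n^0(z_0+hn^{-1/3})-\theta_0\bigr),$$

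*with value zero outside their domain. Under the conditions above, $(U_n,U_n^0)\to_d(g_{a,b},g^0_{a,b})$, both in the sense of finite-dimensional distributions and in $\mathcal L\times\mathcal L$.*

**THEOREM 2.2.** *Under the same conditions, $2\log\lambda_n\to_d\mathbb D$.*

REMARK 1. The proofs use the density of $Z$ only near $z_0$ and allow ties elsewhere, so the extension in Remark 1 of [1] is covered. For nonincreasing $\psi$, reflect the covariate.

*Local coordinates.* Put $c=(a/b)^{2/3}$, $\varepsilon_n=cn^{-1/3}$ and $\delta_n=b\varepsilon_n$. These scales satisfy

$$n\varepsilon_n\delta_n^2\,p_Z(z_0)I(\theta_0)=1,\qquad \psi'(z_0)\varepsilon_n=2\delta_n. \tag{2.1}$$

Let $T_i=(Z_i-z_0)/\varepsilon_n$; almost surely no $T_i$ is zero. Let

$$g_n(t)=\delta_n^{-1}\bigl(\hat\psi_n(z_0+\varepsilon_nt)-\theta_0\bigr),$$

and define $g_n^0$ likewise from $\hat\psi_n^0$. The intervals $\Theta_n=(\Theta-\theta_0)/\delta_n$ increase to $\mathbb R$. For $t\in\mathbb R$ and $y\in\Theta_n$, define the score walk and its Brownian counterpart by

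$$S_n(t,y)=\delta_n\sum_{i=1}^n w_i(t)\,\dot l(X_i,\theta_0+\delta_ny),\qquad S(t,y)=W(t)+t^2-yt,$$

where $w_i(t)=1(T_i\le t)-1(T_i\le0)$.

For a nonempty closed interval $J$, let $M_n(J,y)=\min_{t\in J}S_n(t,y)$. Write $J_y=[0,\infty)$ if $y>0$ and $J_y=(-\infty,0]$ if $y<0$. We use two differences of minima:

$$R_n(y)=M_n(J_y,y)-M_n(\mathbb R,y),$$

$$\Delta_n^{J,h}(y)=M_n(J\cap[h,\infty),y)-M_n(J\cap(-\infty,h],y),\qquad h\in J.$$

Abbreviate $\Delta_n^{\mathbb R,0}$ to $\Delta_n$. The symbols $M,R,\Delta^{J,h},\Delta$ denote the same quantities formed from $S$. Its minima are attained because $V(t)/|t|\to\infty$ almost surely as $|t|\to\infty$.

By concavity, $S_n(t,\cdot)$ is nonincreasing for $t\ge0$ and nondecreasing for $t\le0$. Hence

$$\Delta_n\text{ is nonincreasing},\qquad R_n(y)=\begin{cases}\Delta_n(y)\vee0,&y>0,\\ (-\Delta_n(y))\vee0,&y<0.\end{cases} \tag{2.2}$$

The same holds for $\Delta$ and $R$. For $y>0$ we have $\Delta(y)\le V(1)-y-M((-\infty,0],0)$, and there is a symmetric bound for $y<0$. Thus, almost surely,

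$$\Delta(y)\to\mp\infty\quad\text{as }y\to\pm\infty. \tag{2.3}$$

In particular, $R$ has bounded support.

*Characterizing the level sets.* The first lemma is deterministic, and holds whenever the MLEs exist.

**LEMMA 2.1.** *Let $y\in\Theta_n\setminus\{0\}$, and let $(f_n,J)$ be either $(g_n,\mathbb R)$ or $(g_n^0,J_y)$. There is a $\tau\in J$ with*

$$\{i:f_n(T_i)>y\}=\{i:T_i>\tau\}, \tag{2.4}$$

*and every such $\tau$ minimizes $S_n(\cdot,y)$ over $J$. Moreover,*

$$\log\lambda_n=\int_{\Theta_n}R_n(y)\,dy. \tag{2.5}$$

PROOF. A point $\tau$ satisfying (2.4) exists because $f_n$ is nondecreasing. In the constrained case it can be taken in $J_y$ because $g_n^0(0)=0$. Write $\theta=\theta_0+\delta_ny$, let $u_i=\theta_0+\delta_nf_n(T_i)$ be the fitted values, and take $t\in J$.

Suppose $t>\tau$. The set $A=\{i:\tau<T_i\le t\}$ consists of the leftmost observations with $u_i>\theta$, so lowering these values by a small common amount preserves monotonicity. It also preserves the null constraint when that is imposed: if $y>0$ the values stay above $\theta_0$, and if $y<0$ the observations lie to the left of $z_0$. Concavity and then optimality give

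$$\sum_{i\in A}\dot l(X_i,\theta)\ge\sum_{i\in A}\dot l(X_i,u_i)\ge0.$$

Suppose $t<\tau$. Now $A=\{i:t<T_i\le\tau\}$ consists of the rightmost observations with $u_i\le\theta$, and these values can be raised slightly. The null constraint again survives: if $y<0$ the values stay below $\theta_0$, and if $y>0$ the observations lie to the right of $z_0$. Both inequalities in the display are then reversed. In either case $S_n(t,y)\ge S_n(\tau,y)$.

By the fundamental theorem of calculus,

$$\log\lambda_n=\int_{\Theta_n}\delta_n\sum_{i=1}^n\bigl[1(g_n(T_i)>y)-1(g_n^0(T_i)>y)\bigr]\,\dot l(X_i,\theta_0+\delta_ny)\,dy.$$

If $\tau$ and $\tau^0$ satisfy (2.4) for the two fits at level $y$, the bracket equals $w_i(\tau^0)-w_i(\tau)$. The integrand is therefore $S_n(\tau^0,y)-S_n(\tau,y)=R_n(y)$. $\square$

The next three lemmas are proved in the Appendix. The first is the Brownian analogue of Lemma 2.1. The second supplies the tail bound for the third, which is the only place where the distribution of the data enters.

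**LEMMA 2.2.** (i) *Almost surely, $\mathbb D=2\int R(y)\,dy$.*

(ii) *Fix $y\ne0$, let $(f,J)$ be either $(g,\mathbb R)$ or $(g^0,J_y)$, and fix $h$ in the interior of $J$. Almost surely, $f(h)>y$ implies $\Delta^{J,h}(y)>0$, and $f(h)<y$ implies $\Delta^{J,h}(y)<0$. Also, $g^0(0)=0$ almost surely.*

**LEMMA 2.3.** *If $\theta,\eta\in\Theta$ and $s$ lies between $0$ and $\eta-\theta$, then $E_\eta\exp\{-s\,\dot l(X,\theta)\}\le1$.*

**LEMMA 2.4.** *We have $M_n(J,y)\to_dM(J,y)$, jointly for any finite collection of nonempty closed intervals $J$, bounded or not, and real numbers $y$.*

We also use a standard approximation result.

**LEMMA 2.5** ([3], Theorem 3.2). *Let $\xi_n,\xi_{n,k},\xi^{(k)},\xi$ be random elements of a separable metric space with metric $d$. Suppose that $\xi_{n,k}\to_d\xi^{(k)}$ for each $k$, that $\xi^{(k)}\to_d\xi$, and that $\lim_k\limsup_nP(d(\xi_n,\xi_{n,k})>\eta)=0$ for each $\eta>0$. Then $\xi_n\to_d\xi$.*

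PROOF OF THEOREM 2.1. We have $(U_n,U_n^0)(h)=bc\,(g_n,g_n^0)(h/c)$. By Brownian scaling, $V_{a,b}$ has the law of $bc^2V(\cdot/c)$. It therefore suffices to prove $(g_n,g_n^0)\to_d(g,g^0)$ in both senses.

Fix $y\ne0$, let $(f_n,f,J)$ be $(g_n,g,\mathbb R)$ or $(g_n^0,g^0,J_y)$, and let $h$ be interior to $J$. If $f_n(h)\le y$, then (2.4) remains true with $\tau\vee h$ in place of $\tau$. If $f_n(h)>y$, it remains true with $\tau\wedge h$. Lemma 2.1 thus yields

$$f_n(h)\le y\ \Rightarrow\ \Delta_n^{J,h}(y)\le0,\qquad f_n(h)>y\ \Rightarrow\ \Delta_n^{J,h}(y)\ge0. \tag{2.6}$$

Suppose that $y$ is not an atom of $f(h)$. By Lemma 2.2(ii), $\Delta^{J,h}(y)$ is almost surely nonzero, and is negative exactly when $f(h)\le y$. Lemma 2.4 and (2.6) now give

$$1(f_n(h)\le y)\to_d1(f(h)\le y),$$

jointly over any finite number of such choices. The only case left out is the constrained one with $hy\le0$. There both indicators equal $1(y>0)$, since $g_n^0$ and $g^0$ are nondecreasing and vanish at zero. So the joint distribution functions converge on a dense set, which proves finite-dimensional convergence.

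For convergence in $\mathcal L\times\mathcal L$, let $\pi_kf(t)=f(\lfloor kt\rfloor/k)\,1(|t|\le k)$. This depends continuously on finitely many values of $f$, so $(\pi_kg_n,\pi_kg_n^0)\to_d(\pi_kg,\pi_kg^0)$. If $K\le k$ are positive integers and $f$ is nondecreasing on $[-K,K]$, then

$$\rho(f,\pi_kf)\le2^{-K}+k^{-1/2}\bigl(f(K)-f(-K)\bigr).$$

Since $g_n(\pm K)$ and $g_n^0(\pm K)$ are tight for each $K$, Lemma 2.5 completes the proof. $\square$

PROOF OF THEOREM 2.2. By (2.5) and Lemma 2.2(i), we must show that $\int_{\Theta_n}R_n\to_d\int R$. Consider the Riemann sums

$$Q_{n,k}=\frac1k\sum_{1\le|j|\le k^2}R_n(j/k),\qquad Q_k=\frac1k\sum_{1\le|j|\le k^2}R(j/k).$$

Lemma 2.4 gives $Q_{n,k}\to_dQ_k$ for each $k$. If $\Delta_n(k)<0<\Delta_n(-k)$, then by (2.2) the function $R_n$ vanishes outside $[-k,k]$ and is monotone on each side of zero, so that

$$0\le\int_{\Theta_n}R_n-Q_{n,k}\le|\Delta_n(0)|/k.$$

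The same bound for $R$, together with (2.3), shows that $Q_k\to\int R$ almost surely. By Lemma 2.4 again, for every $\eta>0$,

$$\limsup_nP\Bigl(\Bigl|\int_{\Theta_n}R_n-Q_{n,k}\Bigr|>\eta\Bigr)\le P(\Delta(k)\ge0)+P(\Delta(-k)\le0)+P(|\Delta(0)|\ge k\eta).$$

The right side tends to zero as $k\to\infty$, and Lemma 2.5 applies. $\square$

**3. Applications.** We note two consequences of the argument.

*The profile likelihood.* By (2.2) and (2.6), the integral in (2.5) equals $\int_0^{g_n(0)}\Delta_n(y)\,dy$. Since $\Delta_n(y)=\delta_n\Psi_n(\theta_0+\delta_ny)$, this is (1.1). The identity is deterministic and does not depend on the choice of scales, so it holds for every hypothesized value $\theta_0$, true or not. Thus $\Psi_n$ is the derivative of the profile log-likelihood of $\psi(z_0)$. This is the link with [7], whose Lagrange multiplier measures the sensitivity of the maximized likelihood at the null value. In the limit, Lemma 2.2 gives

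$$\mathbb D=2\int_0^{g(0)}\Bigl[\min_{t\ge0}\bigl(W(t)+t^2-yt\bigr)-\min_{t\le0}\bigl(W(t)+t^2-yt\bigr)\Bigr]dy.$$

*Binary and Poisson responses.* With $\Theta$ open, (A.0) can fail in these models, because a zero response at the smallest covariate drives the fit to the boundary. However, Theorem 2.2 holds without (A.0) if $\lambda_n$ is defined as the ratio of the two suprema of the likelihood, provided these are finite. For discrete responses they always are.

To see this, restrict the fitted values to $[\alpha,\beta]\subset\Theta$, where $\alpha<\theta_0<\beta$. Maximizers then exist by compactness. The proof of Lemma 2.1 applies at each level $\theta\in(\alpha,\beta)$, since it only lowers values exceeding $\theta$ and only raises values not exceeding $\theta$. So (2.5) holds for the restricted problem, with the integral taken over those levels. Letting $[\alpha,\beta]$ increase to $\Theta$ gives (2.5) in full, by monotone convergence. The proof of Theorem 2.2 used the MLEs only through (2.5).

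**4. Discussion.** The two theorems are separate consequences of Lemma 2.4. In particular, the limit of the likelihood ratio statistic is obtained without any asymptotic information about the MLEs. The smoothness and moment conditions are used only for observations within $O(n^{-1/3})$ of $z_0$. All other observations are controlled by monotonicity of $\psi$ and concavity of $l$, which is why consistency need not be assumed.

The argument relies on two features of the model. Lemma 2.1 requires each term of the log-likelihood to involve a single value of $\psi$, so it does not cover the nonseparated problems raised in [1], such as Case 2 interval censoring. Lemma 2.3 requires the likelihood to be correctly specified. For a general convex loss it would have to be replaced by a tail bound based on moment assumptions.

## APPENDIX

PROOF OF LEMMA 2.2. Let $y\neq0$ and let $(f,J)$ be $(g,\mathbb R)$ or $(g^0,J_y)$. Let $G$ be the GCM of $V$ on $J$, and let $\tau$ be any minimizer of $S(\cdot,y)$ over $J$. The line $t\mapsto M(J,y)+yt$ lies below $V$ on $J$ and meets it at $\tau$. It therefore lies below $G$ and meets $G$ at $\tau$, so $\tau$ minimizes the convex function $G(t)-yt$. Consequently, for every real $t$ that is not an endpoint of $J$,

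$$f(t)>y\ \Rightarrow\ \tau<t,\qquad f(t+)<y\ \Rightarrow\ \tau>t. \tag{5.1}$$

In the constrained case, note that for $t\in J_y$ truncating the slope at zero does not affect its comparison with $y$. For $t\notin J_y$, (5.1) follows from the signs of $t$, $\tau$ and $g^0(t)$.

(i) Let $\tau(y)$ and $\tau^0(y)$ be the smallest minimizers of $S(\cdot,y)$ over $\mathbb R$ and over $J_y$. They coincide if $\tau(y)\in J_y$, so in all cases $y(\tau^0(y)-\tau(y))\ge0$. For real $u,v$,

$$\tfrac12(u^2-v^2)=\int y\,[1(u>y)-1(v>y)]\,dy.$$

Apply this with $u=g(t)$ and $v=g^0(t)$, and use (5.1) at the continuity points of $g$ and $g^0$. This gives

$$\tfrac12\mathbb D=\iint y\,\bigl[1(\tau(y)<t)-1(\tau^0(y)<t)\bigr]\,dy\,dt=\int y\,\bigl(\tau^0(y)-\tau(y)\bigr)\,dy.$$

The interchange of integrals is justified because the integrand is nonnegative.

For fixed $J$, the function $M(J,\cdot)$ is finite and is an infimum of affine functions. It is thus concave and locally Lipschitz, and its derivative, where it exists, is minus the minimizer. Hence $R'=\tau-\tau^0$ almost everywhere. Since $R$ is bounded and has bounded support, integration by parts on each half-line gives $\frac12\mathbb D=-\int yR'(y)\,dy=\int R(y)\,dy$.

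(ii) Almost surely, $\liminf_{s\downarrow0}(V(h+s)-V(h))/s=-\infty$, so no convex minorant of $V$ touches it at the interior point $h$. Thus $G(h)<V(h)$. It follows that $G$ is affine near $h$ and $f(h+)=f(h)$. By (5.1), all minimizers lie strictly to the left of $h$ if $f(h)>y$, and strictly to the right if $f(h)<y$. This gives the stated signs of $\Delta^{J,h}(y)$.

Finally, the GCM of $V$ on $(-\infty,0]$ equals $V(0)=0$ at the endpoint, while almost surely $V(t)<0$ for some $t<0$. Hence $\gamma_-(0)>0$ and $g^0(0)=0$. $\square$

PROOF OF LEMMA 2.3. Concavity gives $l(x,\eta)-(\eta-\theta)\dot l(x,\theta)\le l(x,\theta)$ on $\mathcal X$. Exponentiating and integrating with respect to $\mu$ proves the claim for $s=\eta-\theta$. For $s=r(\eta-\theta)$ with $0\le r\le1$, apply Jensen's inequality to the concave function $u\mapsto u^r$. $\square$

PROOF OF LEMMA 2.4. We use two classical results.

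- *The invariance principle* (Prokhorov [12]). Consider a triangular array of centered variables, independent within rows, which satisfies Lindeberg's condition and whose row sums have variance one. Its partial sums, plotted against their variances and linearly interpolated, converge in distribution in $C[0,1]$ to Brownian motion.
- *Ville's inequality* ([13]; see also [10]). A nonnegative supermartingale starting at $1$ ever reaches the level $x>0$ with probability at most $1/x$.

Put $F_n(t)=\delta_n^2I(\theta_0)\sum_iw_i(t)$. By (a) and (2.1), $EF_n(t)\to t$. The count $\sum_i|w_i(t)|$ is binomial with mean $O(n^{2/3})$, so the fourth central moment of $F_n(t)$ is $O(n^{-4/3})$. By the Borel–Cantelli lemma and monotonicity, almost surely $F_n(t)\to t$ uniformly on compact sets. We condition on a covariate sequence with this property. The limit will not depend on the sequence, so the unconditional statement follows by bounded convergence. The $X_i$ are now independent, with parameters $\psi_i=\psi(Z_i)$.

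*Bounded intervals.* Fix $K$ and $y$, and write $\theta=\theta_0+\delta_ny$. For $|t|\le K$, only the $O(\delta_n^{-2})$ indices with $|T_i|\le K$ contribute to $S_n(t,y)$. Uniformly over these indices, (b) and (2.1) give

$$d_i:=\theta-\psi_i=\delta_n\bigl(y-2T_i+o(1)\bigr).$$

Expanding the score about $\psi_i$, we get

$$S_n(t,y)=\delta_n\sum_iw_i(t)\,\dot l(X_i,\psi_i)+\delta_n\sum_iw_i(t)\,d_i\,\ddot l(X_i,\psi_i)+r_n(t). \tag{5.2}$$

By (A.5), $\sup_{|t|\le K}|r_n(t)|\le C\delta_n^3\sum_{|T_i|\le K}B(X_i)$ for large $n$, and this bound has expectation $O(\delta_n)$.

By (A.3) and (A.4), the second term of (5.2) has expectation

$$\int_0^t(2s-y)\,dF_n(s)+o(1)=t^2-yt+o(1),$$

uniformly in $|t|\le K$. Condition (A.7) bounds the second moments of $\ddot l(X_i,\psi_i)$, so the variance of this term at $t=\pm K$ is $O(\delta_n^2)$. By Kolmogorov's maximal inequality, the term converges to $t^2-yt$ uniformly in probability.

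The first term of (5.2) does not involve $y$. It consists of two independent walks with centered steps, one on each side of zero. Its variance at $t$ is $\delta_n^2\sum_i|w_i(t)|I(\psi_i)$, which tends to $|t|$ uniformly on $[-K,K]$. Lindeberg's condition holds because, by (A.7), for each $\eta>0$,

$$\delta_n^2\sum_{|T_i|\le K}E\bigl[\dot l(X_i,\psi_i)^2\,1(|\dot l(X_i,\psi_i)|>\eta/\delta_n)\bigr]\to0.$$

By the invariance principle, this term converges in distribution to $W$ in the uniform norm on $[-K,K]$. Therefore $S_n(\cdot,y)\to_dS(\cdot,y)$ in that norm, jointly for finitely many $y$. Infima are continuous in the uniform norm, so the lemma holds for bounded intervals.

*Unbounded intervals.* Let $2K>|y|+1$. By (2.1) and monotonicity of $\psi$, for large $n$ we have $\psi_i\ge\theta+\delta_n$ whenever $T_i\ge K$, and $\psi_i\le\theta-\delta_n$ whenever $T_i\le-K$. Consider

$$e^{S_n(K,y)-S_n(t,y)}=\prod_{K<T_i\le t}e^{-\delta_n\dot l(X_i,\theta)},\qquad t\ge K,$$

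$$e^{S_n(-K,y)-S_n(t,y)}=\prod_{t<T_i\le-K}e^{\delta_n\dot l(X_i,\theta)},\qquad t\le-K.$$

The factors are independent, and by Lemma 2.3 each has mean at most one. As $|t|$ increases, both products are thus nonnegative supermartingales starting at $1$. Ville's inequality at level $e^K$ and the bounded case give

$$\limsup_nP\Bigl(\min_{|t|\ge K}S_n(t,y)\le K\Bigr)\le2e^{-K}+P(S(K,y)\le2K)+P(S(-K,y)\le2K). \tag{5.3}$$

The right side tends to zero as $K\to\infty$, since $S(\pm K,y)$ is normal with mean $K^2\mp yK$ and variance $K$.

Now fix $t_0\in J$ and take $K\ge|t_0|$. We have $M_n(J,y)=M_n(J\cap[-K,K],y)$ unless $S_n(t_0,y)>K$ or the event in (5.3) occurs. Since $S_n(t_0,y)$ is tight,

$$\lim_{K\to\infty}\limsup_nP\bigl(M_n(J,y)\ne M_n(J\cap[-K,K],y)\bigr)=0.$$

Also, $M(J\cap[-K,K],y)\to M(J,y)$ almost surely. Lemma 2.5, applied to the vector of minima, finishes the proof. $\square$
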